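\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\RC}{\mathcal{RC}^+}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\DeclareMathOperator{\Pic}{Pic}
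\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Abelian fourfolds and cubic surfaces]{The moduli space of abelian fourfolds and cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A general principally polarized abelian fourfold determines a cubic threefold. To a general hyperplane section of this threefold we attach a nilpotent element of the Lie algebra of type $E_6$, and we prove that the section and the element together determine the fourfold. It follows that $\cA_4\times\PP^4$ is birational to a bundle over the moduli space of cubic surfaces with constant fibre $LG(4,8)/(\ZZ/2)^6$. It is also birational to an orthogonal modular variety.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA_g$ be the coarse moduli space of complex principally polarized abelian varieties of dimension $g$. For $g=2$ and $3$ it is birational to the moduli space of binary sextics and of plane quartics respectively. A general member of the 10-dimensional space $\cA_4$ is a Prym variety, but in many ways. \'Etale double covers of curves of genus 5 have 12 moduli. Double covers of trigonal curves of genus 4 with two branch points, which Lange and Ortega \cite{lo} relate to them by extending Recillas' construction \cite{r}, have 11. Donagi \cite{d} removed this ambiguity by constructing a birational map
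$$
\cA_4\dra\RC
$$
to the moduli space of pairs $(X,\delta)$, where $X\subset\PP^4$ is a smooth cubic threefold and $\delta$ an even point of order 2 of its intermediate Jacobian. This is a cover of degree 528 of the moduli space of cubic threefolds, so it is not yet a description by free parameters. Clemens \cite{c} proved that $\cA_4$ is unirational.

We prove that such a description, up to an explicit finite group, appears once $X$ is cut by a hyperplane. Let $\cH$ be the moduli space of triples $(X,\delta,H)$ with $(X,\delta)\in\RC$ and $H$ a hyperplane transversal to $X$. It is birational to $\cA_4\times\PP^4$. Let $\cM$ be the moduli space of marked cubic surfaces, with its action of the Weyl group $W=W(E_6)$, and let $LG(4,8)$ be the Grassmannian of Lagrangian subspaces of $\CC^8$. The group $PSp_8$ contains an extension
$$
1\ra(\ZZ/2)^6\ra N\ra W\ra 1,
$$
defined in Section 3, and we let $N$ act on $\cM$ through $W$. Finally, consider the lattice $\sL=\sU^2\oplus D_4^2\oplus A_1^4$ of signature $(14,2)$, where $\sU$ is the hyperbolic plane. Write $\cD$ for its domain of type IV and $O^+(\sL)$ for the group of all isometries preserving $\cD$. We prove the following (Theorems \ref{thmA} and \ref{thmB}).

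\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] There is a canonical birational map
$$
\cH\dra(\cM\times LG(4,8))/N
$$
whose composition with the projection to $\cM/W$ sends $(X,\delta,H)$ to the cubic surface $X\cap H$.
\item[(b)] There is a canonical birational map
$$
\cH\dra\cD/O^+(\sL).
$$
\end{enumerate}
In particular, both varieties are birational to $\cA_4\times\PP^4$.
\end{thm}

By (a), the pairs $(X,\delta)$ with a given general cubic surface as hyperplane section are parametrized birationally by $LG(4,8)/(\ZZ/2)^6$, whatever the surface. By (b), the field of modular functions for $O^+(\sL)$ is purely transcendental over the field of Siegel modular functions of degree 4. The main work lies in (a). Part (b) is deduced from the theorems of Donagi and of Laza, Pearlstein and Zhang \cite{lpz}.

The question behind this paper is whether $\cA_4$ is rational, and we fall short of answering it. Part (a) gives a unirational parametrization of degree 9 of $\cA_4\times\PP^n$ for some $n$ (Corollary \ref{nine}), but we prove neither rationality nor stable rationality.

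Section 2 attaches to $(X,\delta,H)$ a configuration of 27 vectors in $\CC^6$ and establishes the relations between them. Section 3 collects the results of Donagi and of Kostant and Rallis that we need. Parts (a) and (b) are proved in Sections 4 and 5. Related work is discussed in Remark \ref{credit}.

\section{Even line bundles on the Fano surface}

Let $X\subset\PP(V)=\PP^4$ be a smooth cubic threefold, $F$ its surface of lines and $U$ the tautological bundle of rank 2 on $F$. For the classical facts in this paragraph and the next two, see \cite{cg}, \cite{b} and \cite[Chapter 5]{hu}. The surface $F$ is smooth and connected, with
$$
K_F\simeq\det U^*,\qquad K_F\cdot K_F=45,\qquad\chi(\cO_F)=6,\qquad\Pic^0F\simeq JX.
$$
A general point of $X$ lies on 6 lines.

Let $\ell\in F$ be general. The other lines meeting $\ell$ form a smooth connected projective curve $C=C_\ell\subset F$, with two maps
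$$
h:C\ra\ell,\quad m\mapsto m\cap\ell,\qquad\qquad f:C\ra D,\quad m\mapsto\langle\ell,m\rangle.
$$
Here $h$ has degree 5, and $f$ is an \'etale double cover of a smooth plane quintic $D$. We denote its involution by $\iota$, so that $\ell+m+\iota m$ is a plane section of $X$. The space $\ell^\perp\subset V^*$ of linear forms vanishing on $\ell$ is $H^0(\cO_D(1))$. Let $\tau(p)\in V^*$ be the differential at $p$ of the equation of $X$. Along $\ell$ it is an element of $\ell^\perp\otimes H^0(\cO_\ell(2))$, which embeds $\ell$ as a conic in $\PP(\ell^\perp)$.

Restriction to $C$ identifies $\Pic^0F$ with the Prym variety of $f$, and
$$
\Theta=\{a\in\Pic^0F\;|\;H^0(C,f^*\cO_D(1)\otimes a)\ne0\}
$$
is the symmetric theta divisor whose only singularity is a triple point at the origin. A point $\delta$ of order 2 is called {\it even} if $\delta\notin\Theta$. These are the points of order 2 at which $\Theta$ has even multiplicity, so there are 528 of them.

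We shall use the isomorphisms
\begin{equation}\label{bundles}
K_F|_C\simeq h^*\cO_\ell(1)\otimes f^*\cO_D(1),\qquad\Nm h^*\cO_\ell(1)\simeq\cO_D(1).
\end{equation}
The first holds because $U|_C$ is an extension of $f^*\cO_D(-1)$ by $h^*\cO_\ell(-1)$. For the second, note that $h$ has odd degree and so does not factor through $f$. Hence $\ell,m,\iota m$ are not concurrent for general $m$. For general $p\in\ell$ the set $f(h^{-1}(p))$ therefore consists of 5 distinct points, and $\tau(p)$ vanishes at all of them. Since $K_D\simeq\cO_D(2)$, we can fix isomorphisms
\begin{equation}\label{isos}
K_F^{2}|_C\simeq K_C\otimes h^*\cO_\ell(2),\qquad\Nm(K_F|_C)\simeq K_D(1).
\end{equation}

Now let $\delta$ be even. Put
$$
\cL:=K_F\otimes\delta,\qquad\Lambda:=H^0(F,\cL),
$$
and fix an isomorphism $\cL^2\simeq K_F^2$. Evaluation at $m\in F$ gives a vector $u_m\in\Lambda^*$, defined for the moment up to a scalar.

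\begin{lem}\label{basis}
The space $\Lambda^*$ has dimension $6$. It carries a non-degenerate symmetric form $(\;,\,)$ such that, for general $p\in X$, the vectors $u_m$ of the $6$ lines through $p$ form an orthogonal basis.
\end{lem}

\begin{proof}
The lines $\ell_1,\dots,\ell_6$ through $p$ are general lines. Suppose $s\in\Lambda$ vanishes at these 6 points of $F$. Its restriction to $C_{\ell_i}$ vanishes on a fibre of $h$, so by \eqref{bundles} it comes from a section of $f^*\cO_D(1)\otimes\delta$. As $\delta$ is even, $s$ vanishes on $C_{\ell_i}$. These 6 curves are distinct, because $\ell_j\in C_{\ell_i}$ exactly when $i\ne j$. Each has degree 15 with respect to $K_F$, while $K_F\cdot\cL=45$. Hence $s=0$. On the other hand $h^2(\cL)=0$, so $\dim\Lambda\ge\chi(\cL)=6$. Thus the $u_{\ell_i}$ form a basis of $\Lambda^*$.

The relative canonical bundle of the map $\PP(U)\ra X$ of degree 6 is the pull-back of $K_F^2$. So there is a trace map $H^0(K_F^2)\ra H^0(\cO_X)=\CC$. Computed at $p$, the quadratic form $s\mapsto\tr(s^2)$ equals $\sum_iw_iu_{\ell_i}^2$ with all $w_i\ne0$. It is therefore non-degenerate, and its inverse is the required form.
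\end{proof}

By continuity, $(u_\ell,u_m)=0$ for general $\ell$ and every $m\in C_\ell$. We identify quadratic forms on $\Lambda$ with self-adjoint endomorphisms of $\Lambda^*$, so that $u^2$ corresponds to $x\mapsto(u,x)u$.

A form $\omega\in V^*$ defines a section of $U^*$. Its zero scheme is the scheme of lines on the cubic surface $S_\omega=X\cap\{\omega=0\}$. At a zero $m$, the derivative $T_mF\ra U^*_m$ of this section has a determinant
$$
J_\omega(m)\in K^2_{F,m}.
$$
It is quadratic in $\omega$, and it vanishes if and only if $S_\omega$ is singular at a point of $m$. Indeed, the kernel of the derivative is the kernel of the map $H^0(\cO_m(1))^2\ra H^0(\cO_m(3))$ given by the two normal derivatives of the equation of $S_\omega$.

If $\omega\in\ell^\perp$ vanishes on $m\in C$, we write $d\omega(m)\in(K_C\otimes f^*\cO_D(1))_m$ for its derivative as a section of $f^*\cO_D(1)$.

\begin{lem}\label{jac}
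Let $\ell$ be general, and trivialize $\wedge^3\ell^\perp$ and $K_{F,\ell}$. There are constants $k,k'\ne0$ such that, under the isomorphisms \eqref{isos},
\begin{align}
J_\omega(m)\,\omega_1(m)&=k\;d\omega(m)\,\det\bigl(\omega,\omega_1,\tau(h(m))\bigr),\label{j1}\\
J_\omega(m)\,J_\omega(\iota m)&=k'\,J_\omega(\ell)\,d\omega(m)^2\label{j2}
\end{align}
for all $m\in C$ and all $\omega,\omega_1\in\ell^\perp$ with $\omega(m)=0$.
\end{lem}

\begin{proof}
Let $\Delta=\langle\ell,m\rangle$, and regard all expressions as binary forms in $\omega\in\Delta^\perp$. Let $\lambda_0,\lambda_1,\lambda_2$ be non-zero linear forms on $\Delta^\perp$ vanishing at the tangent hyperplanes of $X$ at $m\cap\iota m$, $\ell\cap m$ and $\ell\cap\iota m$ respectively. A singular point of $S_\omega$ in $\Delta$ is one of these points. Hence, up to non-zero factors,
$$
J_\omega(\ell)=\lambda_1\lambda_2,\qquad J_\omega(m)=\lambda_0\lambda_1,\qquad J_\omega(\iota m)=\lambda_0\lambda_2.
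$$
Since $\omega$ and $\tau(h(m))$ lie in $\Delta^\perp$, the determinant in \eqref{j1} is a non-zero multiple of $\lambda_1\,\omega_1(m)$.

The linear form $d\omega(m)$ is non-zero for every $m$, since $D$ is smooth and $f$ is \'etale. For general $m$ it is proportional to $\lambda_0$. Indeed, if $\lambda_0(\omega)=0$, the conic bundle on $S_\omega$ defined by $\ell$ has a singular point in the fibre $m+\iota m$, so its discriminant has a multiple zero there.

Thus in each equation the two sides are non-zero forms for every $m$, and they are proportional for general $m$. Their ratio is a regular function without zeros on $C$, hence a constant.
\end{proof}

Now let $H=\{\omega=0\}$ be a general hyperplane and $Z\subset F$ the set of the 27 lines of $S=X\cap H$. Each of them is a general line of $X$. For $m\in Z$ we normalize $u_m$, up to sign, by
$$
u_m(s)^2=s(m)^2/J_\omega(m)\qquad\mbox{for all }s\in\Lambda.
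$$
For $\ell\in Z$ let $I_\ell=Z\cap C_\ell$ be the set of the 10 lines meeting $\ell$.

\begin{prop}\label{rel}
\begin{enumerate}
\item For $m,n\in Z$, we have $(u_m,u_n)=0$ if and only if $m$ and $n$ are distinct and meet.
\item $\sum_{m\in Z}u_m^2=0$.
\item For $\ell\in Z$, the sum $\sum_{m\in I_\ell}u_m^2$ is $\gamma_\ell$ times the orthogonal projection onto $u_\ell^\perp$, with $\gamma_\ell\ne0$.
\item For $\ell\in Z$, there are signs $c_m=c_{\iota m}$ with $\sum_{m\in I_\ell}c_m\,u_m\otimes u_{\iota m}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) In view of Lemma \ref{basis}, only skew lines remain to be considered. The product $(u_m,u_n)$ is a non-zero section of $\cL\boxtimes\cL$ on $F\times F$. The skew pairs in its zero divisor span a family of hyperplanes of dimension at most 3, and this family does not contain $H$.

(2) This is the residue theorem \cite[Section 5.4]{gh} for the section $\omega$ of $U^*$, applied to $s^2\in H^0(K_F\otimes\det U^*)$.

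(3) By \eqref{isos}, the trace of $h$ defines a quadratic form
$$
b_\ell(s):=\tr_h(s^2|_C)\in H^0(K_\ell(2))\simeq\CC.
$$
For general $p\in\ell$ it equals $\sum_{m\in h^{-1}(p)}w_mu_m^2$ with all $w_m\ne0$. So $b_\ell$ kills $u_\ell$, and for general $m\in C$ the vector $u_m$ is an eigenvector with non-zero eigenvalue. There are finitely many eigenspaces and $C$ is irreducible, so this eigenvalue is constant. Hence $b_\ell$ is a non-zero multiple of the projection onto $u_\ell^\perp$.

Choose a general point $p_1\in\ell$ and put $\omega_1=\tau(p_1)$. The section $\phi=\det(\omega,\omega_1,\tau)$ of $\cO_\ell(2)$ vanishes at $p_1$ and at a second general point $p_2$, and $\tau(p_2)=a\omega+a_1\omega_1$ with $aa_1\ne0$. Consider the meromorphic 1-form
$$
\eta=\frac{s^2}{h^*\phi}\cdot\frac{\omega_1}{\omega}
$$
on $C$. By \eqref{j1}, its residue at $m\in I_\ell$ is $k\,u_m(s)^2$. It is regular along $h^{-1}(p_1)$, where $\omega_1$ vanishes. Along $h^{-1}(p_2)$ the form $\tau(p_2)$ vanishes, so $\omega_1/\omega$ takes the value $-a/a_1$ at all 5 points. There are no other poles, and the residue theorem gives
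$$
k\sum_{m\in I_\ell}u_m(s)^2=\frac a{a_1}\,\Res_{p_2}\frac{b_\ell(s)}{\phi}.
$$
The right-hand side is a non-zero constant times $b_\ell(s)$.

(4) Since $\delta|_C$ lies in the Prym variety, $\Nm(\cL|_C)\simeq K_D(1)$. So $\Nm(s|_C)/\omega$ is a 1-form on $D$ with at most simple poles at the 5 points of $f(I_\ell)$. Its residue at $f(m)$ is
$$
\frac{s(m)\,s(\iota m)}{d\omega(m)}=c_m\,u_m(s)\,u_{\iota m}(s),
$$
where $c_m^2$ equals $J_\omega(m)J_\omega(\iota m)/d\omega(m)^2$ up to a non-zero factor independent of $m$. By \eqref{j2}, the $c_m$ are non-zero and agree up to sign. Now apply the residue theorem, divide by a common factor and polarize.
\end{proof}

\section{Donagi's theorem and the split involution of \texorpdfstring{$E_6$}{E6}}

Let $\RC$ be the moduli space of pairs $(X,\delta)$ with $\delta$ even. The following is contained in \cite[Theorems 5.1--5.3]{d}. Izadi \cite{i} showed how to recover $X$ from the second order theta functions of the fourfold.

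\begin{thm}[Donagi]\label{donagi}
The fibre of the Prym map in genus $5$ over a general $A\in\cA_4$ is birational to the \'etale double cover of the Fano surface of a cubic threefold $X$ defined by an even point $\delta$. The map $A\mapsto(X,\delta)$ is a birational map $\cA_4\dra\RC$.
\end{thm}

\begin{cor}\label{product}
The space $\cH$ is irreducible and birational to $\cA_4\times\PP^4$.
\end{cor}

\begin{proof}
A general cubic threefold has no non-trivial automorphism. So the generic cubic over $\CC(\RC)$ lies in a Severi--Brauer variety of dimension 4. The Brauer class is killed by 5, and also by 3 because of the cubic. Hence this variety and its dual are projective spaces.
\end{proof}

For a smooth cubic surface $S$, the classes $\alpha\in K_S^\perp\subset\Pic S$ with $\alpha^2=-2$ form a root system $R$ of type $E_6$. A {\it marking} of $S$ is an isometry $\Pic S\simeq\ZZ^{1,6}$ taking $K_S$ to the standard class. We use the following properties of the 27 lines \cite[Section 9.1]{dol}. The difference of two distinct lines is a root if they are skew, and has square $-4$ if they meet. A line has product $0$ or $\pm1$ with any root. Each root $\alpha$ has exactly 6 expressions $\alpha=m_i-n_i$. The $n_i$ are the lines with $n_i\cdot\alpha=1$, and they determine $\alpha$. For $i\ne j$ the line $m_i$ meets $n_j$.

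Let $\fg_0$ be the simple Lie algebra of type $E_6$, with a Cartan subalgebra $\ft_0$ whose roots are identified with those of $\ZZ^{1,6}$. Let $G$ be the adjoint group and $T$ its maximal torus. Fix an involution $\theta$ of $\fg_0$ acting as $-1$ on $\ft_0$. Any two such involutions are conjugate under $T$. The fixed group is $G^\theta\simeq PSp_8$. The $(-1)$-eigenspace $\fp\supset\ft_0$ is the irreducible representation $\ker(\wedge^4\CC^8\ra\wedge^2\CC^8)$, so the unique closed orbit in $\PP(\fp)$ is
$$
LG:=LG(4,8),\qquad\dim LG=10.
$$
We define $N$ to be the normalizer of $\ft_0$ in $G^\theta$. It is an extension of $W$ by $T[2]\simeq(\ZZ/2)^6$. From \cite{kr} we need the following.

\begin{thm}[Kostant--Rallis]\label{kr}
For $x\in\fp$ one has $2\dim G^\theta x=\dim Gx$. If $x$ is nilpotent, $G^\theta x$ is stable under scalars. The map $(G^\theta\times\ft_0)/N\ra\fp$ is birational.
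\end{thm}

\begin{cor}\label{minimal}
If $x\in\fp$ acts on an irreducible representation of dimension $27$ as a nilpotent endomorphism of rank $6$, then $[x]\in LG$.
\end{cor}

\begin{proof}
Apart from the minimal one, every non-zero nilpotent orbit has in its closure the orbit of type $2A_1$ \cite[Section 13.4]{ca}, whose elements have rank 10. So $Gx$ is the minimal orbit, of dimension 22. By Theorem \ref{kr} the orbit of $[x]$ in $\PP(\fp)$ has dimension 10. Its closure contains $LG$, so it equals $LG$.
\end{proof}

\section{Proof of the main theorem for the Lagrangian Grassmannian}

Let $(X,\delta,H)\in\cH$ be general. With the notation of Section 2, consider the symmetric matrix
$$
e:=\bigl((u_m,u_n)\bigr)_{m,n\in Z}.
$$
It is well defined up to a scalar and up to conjugation by a diagonal matrix of signs. By Proposition \ref{rel} the $u_m$ span $\Lambda^*$, so $e$ has rank 6, and $e^2=0$.

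Let $\ft$ be the space of diagonal matrices $(v\cdot m)_{m\in Z}$ with $v\in K_S^\perp\otimes\CC$. These are exactly the diagonal matrices whose entries add up to zero on every triangle of lines, since the triangles span the relations between the lines modulo $K_S$. For $\alpha\in R$, let $e_\alpha$ be the part of $e$ supported on the 6 positions $(m,n)$ with $m-n=\alpha$. By Proposition \ref{rel}(1) these 6 entries are non-zero, and
$$
e=e_0+\sum_{\alpha\in R}e_\alpha
$$
with $e_0$ diagonal.

\begin{prop}\label{lie}
The space $\fg:=\ft\oplus\bigoplus_\alpha\CC e_\alpha$ is a simple Lie algebra of type $E_6$ containing $e$.
\end{prop}

\begin{proof}
Fix $\ell\in Z$. Let $B$ be the block of $e$ with indices in $I_\ell$, and $\sigma$ the symmetric matrix of size 10 with entries $c_m$ in the positions $(m,\iota m)$ and zero elsewhere. Then $\sigma^2=1$. By Proposition \ref{rel}(3), $B/\gamma_\ell$ is a projector of rank 5, and by Proposition \ref{rel}(4), $B\sigma B=0$. So $B/\gamma_\ell$ and $\sigma B\sigma/\gamma_\ell$ are projectors of rank 5 whose products in both orders vanish. Hence
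\begin{equation}\label{block}
B+\sigma B\sigma=\gamma_\ell.
\end{equation}

On the diagonal, \eqref{block} says that $e_0$ has the same sum on the 5 triangles containing $\ell$. As $\ell$ is arbitrary, it has the same sum on all triangles. This sum is zero because $\tr e=0$. So $e_0\in\ft$ and $e\in\fg$.

Off the diagonal, \eqref{block} relates the positions $(m,n)$ and $(\iota n,\iota m)$, which belong to the same root. It gives the following statement.

\smallskip
$(*)$ {\it If $\alpha\cdot\ell=0$, then $e_\alpha$ preserves $\CC^{I_\ell}$ and acts there as a non-zero root vector of $\mathfrak{so}(\sigma)\simeq\mathfrak{so}_{10}$. Its two entries in this block agree up to sign.}
\smallskip

The roots of this $\mathfrak{so}_{10}$ are the 40 roots orthogonal to $\ell$. Each $e_\alpha$ is an eigenvector of $\ft$ of weight $\alpha$, so it remains to compute $[e_\alpha,e_\beta]$. This matrix is supported on the positions $(m,n)$ with $m-n=\alpha+\beta$. It vanishes if $(\alpha+\beta)^2<-4$, and three cases are left.

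{\it Suppose $\beta=-\alpha$.} Write $\alpha=m_i-n_i$. For $i\ne j$ we have $m_i+n_j=m_j+n_i$, so the four lines meet the line $\ell_{ij}=-K_S-m_i-n_j$. By $(*)$, the 6 entries of $e_\alpha$ have the same square. As $e_{-\alpha}$ is the transpose of $e_\alpha$, the bracket is a non-zero multiple of $(\alpha\cdot m)_{m\in Z}\in\ft$.

{\it Suppose $\alpha\cdot\beta=0$.} Let $m-n=\alpha+\beta$. The lines $m$ and $n$ meet; let $\ell=-K_S-m-n$. If the entry $(m,n)$ of the bracket is non-zero, one of $n+\alpha$ and $n+\beta$ is a line, say $n+\beta$. Then $n\cdot\beta=1$ and $m\cdot\beta=-1$, so $\ell\cdot\beta=0$. Since $\ell\cdot(m-n)=0$, also $\ell\cdot\alpha=0$. The entry can therefore be computed in $\mathfrak{so}_{10}$, where it is zero because $\alpha+\beta$ is not a root.

{\it Suppose $\alpha+\beta$ is a root}, that is, $\alpha\cdot\beta=1$. Write $\alpha+\beta=m_i-n_i$. The pair $(n_i\cdot\alpha,n_i\cdot\beta)$ is $(1,0)$ or $(0,1)$. Both values occur, because the $n_i$ determine the root $\alpha+\beta$. If $i$ is of the first kind and $j$ of the second, then $\ell_{ij}$ is orthogonal to $\alpha$ and $\beta$. By $(*)$, the entries of $[e_\alpha,e_\beta]$ and $e_{\alpha+\beta}$ have the same ratio at $(m_i,n_i)$ as at $(m_j,n_j)$. So this ratio is constant, and $[e_\alpha,e_\beta]\in\CC e_{\alpha+\beta}$.

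Thus $\fg$ is a Lie algebra. By the first case $\tr(e_\alpha e_{-\alpha})\ne0$, so its trace form is non-degenerate and $\fg$ is reductive. It has Cartan subalgebra $\ft$ and root system $R$, which proves the assertion.
\end{proof}

The map $x\mapsto-{}^tx$ is an involution of $\fg$ acting as $-1$ on $\ft$ and on $e$. A marking of $S$ identifies $\ft$ with $\ft_0$. This identification extends to an isomorphism $\fg\ra\fg_0$ carrying the involution to $\theta$, and the extension is unique up to $T[2]$. By Corollary \ref{minimal}, the image of $e$ defines a point of $LG$. A change of marking changes the isomorphism by an element of $N$. All of this is algebraic in families, so we obtain a rational map
$$
\Phi:\cH\dra(\cM\times LG)/N,\qquad(X,\delta,H)\mapsto(S,[e]).
$$

\begin{thm}\label{thmA}
The map $\Phi$ is birational.
\end{thm}

\begin{proof}
Both varieties are irreducible of dimension 14. So it suffices to show that $\Phi$ is injective on a dense open subset.

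\medskip
{\bf Step 1}: {\it A matrix function on a plane section.}

Let $\Pi=\{\omega=\omega_1=0\}$ be a general plane in $H$. Then $E=X\cap\Pi$ is a smooth cubic curve, and the 27 points $z_m=m\cap\Pi$, $m\in Z$, are distinct. The lines meeting $\Pi$ form the divisor $\Gamma\in|K_F|$ of $\omega\wedge\omega_1$. It is smooth by generality and connected by ampleness. It has two maps
$$
\nu:\Gamma\ra E,\quad m\mapsto m\cap\Pi,\qquad\qquad t=\omega_1/\omega:\Gamma\ra\PP^1.
$$
For $s\in\Lambda$, let $\rho(s)\in H^0(K_\Gamma)$ be the Poincar\'e residue of the 2-form $s^2/(\omega\wedge\omega_1)$. Let $dz$ be a non-zero holomorphic form on $E$. For general $p\in E$, the quadratic form $s\mapsto\tr_\nu\rho(s)/dz$ equals $\sum_{\nu(m)=p}w_mu_m^2$ with all $w_m\ne0$. As in the proof of Proposition \ref{rel}(3), the irreducibility of $\Gamma$ shows that this endomorphism is a non-zero scalar. We rescale $dz$ so that it is the identity. Then $w_mu_m^2$ is the orthogonal projection $\pi_m$ onto $\CC u_m$.

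Define a meromorphic function $A$ on $E$, with values in the self-adjoint endomorphisms of $\Lambda^*$, by $A\,dz=\tr_\nu(t\rho)$. For general $p$,
\begin{equation}\label{lax}
A(p)=\sum_{\nu(m)=p}t(m)\,\pi_m.
\end{equation}
The poles of $t$ are the points of $Z$. Near $m\in Z$, complete $\omega_1$ to a frame $(\xi,\omega_1)$ of $U^*$ and write $\omega=a\xi+b\omega_1$. Then $a,b$ are local coordinates on $F$, with $\Gamma=\{a=0\}$ and $t=1/b$. If $s^2=\psi\cdot(\xi\wedge\omega_1)\otimes(da\wedge db)$, then $\rho(s)=\psi\,db$ and $u_m(s)^2=\psi(m)$. Hence the poles of $A$ are the points $z_m$, they are simple, and
\begin{equation}\label{laurent}
A=\frac{u_m^2}{z-z_m}+A_m+O(z-z_m)
\end{equation}
for some self-adjoint $A_m$.

\medskip
{\bf Step 2}: {\it If $m,n\in Z$ are distinct and meet, then}
\begin{equation}\label{constraint}
\bigl((A_m+A_n)u_m,u_n\bigr)=0.
\end{equation}

For small $\varepsilon$, the surface $S_\varepsilon=X\cap\{\omega=\varepsilon\omega_1\}$ is smooth, and $m$ deforms to a line $m(\varepsilon)\subset S_\varepsilon$. Write $u_{m(\varepsilon)}=u_m+\varepsilon\dot u_m+O(\varepsilon^2)$. By \eqref{lax},
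$$
u_{m(\varepsilon)}=\varepsilon\,A\bigl(\nu(m(\varepsilon))\bigr)\,u_{m(\varepsilon)}.
$$
The polar part in \eqref{laurent} has image $\CC u_m$, so reducing modulo $u_m$ gives $\dot u_m\equiv A_mu_m$. The lines $m(\varepsilon)$ and $n(\varepsilon)$ still meet, so $(u_{m(\varepsilon)},u_{n(\varepsilon)})=0$. Differentiating at $\varepsilon=0$ gives \eqref{constraint}.

\medskip
{\bf Step 3}: {\it The point $\Phi(X,\delta,H)$ determines $A$.}

Let $(X',\delta',H')$ be a second triple, in the open set where the above holds, with the same image. We identify $S'$ with $S$, hence $H'$ with $H$, and choose $\Pi$ general for both triples. There is an isomorphism $\fg\ra\fg'$ which is the identity on $\ft$ and maps $e$ to a multiple of $e'$. The two representations on $\CC^Z$ have the same weights, each of multiplicity one. So this isomorphism is conjugation by a diagonal matrix $(d_m)$.

Since $e$ and $e'$ are both symmetric, $d_m^2=d_n^2$ whenever $m$ and $n$ are skew, and hence for all $m,n$. After rescaling the form on $\Lambda'^*$ and changing the signs of some $u'_m$, we have $e'=e$. There is then an isometry $\Lambda^*\simeq\Lambda'^*$ under which $u'_m=u_m$ for all $m\in Z$.

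Replacing $\omega_1'$ by $\lambda\omega_1'+\mu\omega'$ replaces $t'$ by $\lambda t'+\mu$, and by \eqref{lax} it replaces $A'$ by $\lambda A'+\mu$. By \eqref{laurent} we may thus assume that $A$ and $A'$ have the same polar parts. Then $A_0=A'-A$ is a constant self-adjoint endomorphism. Subtracting the two instances of \eqref{constraint} gives
$$
(A_0u_m,u_n)=0\qquad\mbox{for all }m\in Z,\ n\in I_m.
$$
The $u_n$ with $n\in I_m$ span $u_m^\perp$, so $u_m$ is an eigenvector of $A_0$. Skew lines give vectors which are not orthogonal, and therefore have the same eigenvalue. It follows that $A_0$ is a scalar. After adjusting $\mu$, we have $A'=A$.

\medskip
{\bf Step 4}: {\it The function $A$ determines $(X,H)$.}

Near $z_m$, exactly one eigenvalue of $A$ has a pole. The point $\nu(m(\varepsilon))$ is the point near $z_m$ at which this eigenvalue is $1/\varepsilon$. So for small $\varepsilon$, corresponding lines of $S_\varepsilon$ and $S'_\varepsilon$ meet $E$ in the same points.

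These points determine the surface. Indeed, take 6 skew lines $m_1,\dots,m_6$, and let $m_{12}$ be the line meeting $m_1$ and $m_2$ and none of the other four. Embed $E$ in $\PP^2$ by the divisor $(m_1+m_2+m_{12})|_E$. The surface is the blow-up of $\PP^2$ in the 6 points $m_i\cap E$. Hence there are isomorphisms $S_\varepsilon\simeq S'_\varepsilon$ which are the identity on $E$. They are projective, the embeddings being anticanonical.

Choose coordinates $x=(x_1,x_2,x_3)$ and $y=(\omega,\omega_1)$, and write the equation of $X$ as
$$
g_0(x)+g_1(x,y)+g_2(x,y)+g_3(y),
$$
with $g_i$ of degree $i$ in $y$. Fix a complement $Q\simeq\CC^3$ to the span of the partial derivatives of $g_0$ in the space of ternary quadrics. Adding linear forms in $y$ to $x$, we arrange that $g_1(\cdot,y)\in Q$ for all $y$. By generality, the linear map $y\mapsto g_1(\cdot,y)$ is injective. We do the same for $X'$, with the same $g_0$ and $Q$.

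The section of $X$ by the hyperplane $\{(x,ry)\}$ has the equation $\sum_ir^ig_i(x,y)=0$ in $(x,r)$. A projective map which is the identity on $\Pi$ has the form $(x,r)\mapsto(x+rv,\lambda r)$. If it relates two such equations, the normalization of $g_1$ and $g_1'$ forces $v=0$. Therefore
$$
g'_i(\cdot,y)=\lambda(y)^i\,g_i(\cdot,y)\qquad(i=1,2,3)
$$
for $y$ in a non-empty open subset of $\CC^2$. The case $i=1$ shows that $\lambda$ is constant. So there is a projective isomorphism $X\simeq X'$ which is the identity on $\Pi$ and maps each $S_\varepsilon$ to $S'_\varepsilon$. In particular it maps $H$ to $H'$.

\medskip
{\bf Step 5}: {\it The function $A$ determines $\delta$.}

By Step 4 we can identify $(\Gamma',\nu',t')$ with $(\Gamma,\nu,t)$. The line bundle $\kappa=\cL|_\Gamma$ is a theta characteristic, so $\nu_*\kappa$ has degree 0. The map $\Lambda\otimes\cO_E\ra\nu_*\kappa$ is generically an isomorphism by Lemma \ref{basis}, hence an isomorphism. So $\Lambda$ generates $\kappa$, and $\kappa$ is the pull-back of $\cO(1)$ under
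$$
\Gamma\ra\PP(\Lambda^*),\qquad m\mapsto[u_m].
$$
Near $Z$, the line $\CC u_m$ is the eigenspace of $A(\nu(m))$ for the simple eigenvalue $t(m)$. So this map is the same for both triples, and $\kappa\simeq\kappa'$. Thus $\delta|_\Gamma\simeq\delta'|_\Gamma$. Since $\pi_1(\Gamma)\ra\pi_1(F)$ is surjective by the Lefschetz theorem, $\delta\simeq\delta'$.
\end{proof}

\begin{cor}\label{nine}
Let $\mathcal I$ be the moduli space of triples $(X,\delta,L)$, where $(X,\delta)\in\RC$ and $L$ is a line meeting $X$ in a single point. Then $\mathcal I$ is stably rational. For some $n$ there is a dominant rational map $\PP^{10+n}\dra\cA_4\times\PP^n$ of degree $9$.
\end{cor}

\begin{proof}
Let $\cH^c$ be the moduli space of $(X,\delta,H)\in\cH$ together with a plane $\Pi\subset H$ such that $X\cap\Pi$ is a cuspidal cubic. Taking the cuspidal tangent gives a map $\cH^c\ra\mathcal I$. Conversely, a general $L$ is a generator of the tangent cone of $X\cap T_pX$ at its point of contact $p$. Then $\Pi$ must be the tangent plane to this cone along $L$, and $H$ moves in a pencil. As in Corollary \ref{product}, $\cH^c$ is birational to $\mathcal I\times\PP^1$.

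A marked cubic surface with a cuspidal plane section $E$ gives a homomorphism $K_S^\perp\ra\Pic^0E\simeq\CC$, defined up to a scalar. By the blow-up construction of Step 4, this identifies the moduli space of such pairs birationally and $W$-equivariantly with $\PP(\ft_0)$; see also \cite{cgl}. So Theorem \ref{thmA} shows that $\cH^c$ is birational to $(\PP(\ft_0)\times LG)/N$.

We now use the no-name lemma: an equivariant vector bundle for a generically free action descends to an open subset of the quotient. It shows that $\cH^c\times\PP^1$ is birational to $(\ft_0\times LG)/N$. By Theorem \ref{kr} this is birational to $\fp/P$, where
$$
P=\mathrm{Sym}^2\CC^4\rtimes P_0,\qquad P_0=GL_4/\{\pm1\},
$$
is the stabilizer of a point of $LG$, and $P$ acts generically freely on $\fp$. The map $\fp/P_0\dra\fp/P$ is generically an affine bundle. Through $\wedge^2\CC^4$, the group $P_0$ is the identity component of the group of orthogonal similitudes in $GL_6$. By the no-name lemma again, $\fp/P_0$ is stably birational to $GL_6/P_0$. This is the variety of smooth quadrics $q$ in $\PP^5$ with a ruling, that is, the double cover $w^2=\det q$. It is rational, because $\det q$ has degree 1 in a diagonal entry of $q$. Hence $\mathcal I$ is stably rational.

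Finally, the planes containing $L$ form a $\PP^2$-bundle over $\mathcal I$. Forgetting $L$ maps it to a variety birational to $\cA_4\times G(3,5)$. The degree is 9, the number of flexes of a plane cubic.
\end{proof}

\section{The main theorem for the orthogonal group}

Let $X=\{g=0\}$ be a smooth cubic threefold and $H=\{\omega=0\}$ a transversal hyperplane. The cubic fourfold
$$
Y=\{g+\omega w^2=0\}\subset\PP^5
$$
is smooth, and its section $Y_0=\{\omega=0\}$ is the cone over $S=X\cap H$. Let $\sM\subset H^4(Y,\ZZ)$ be spanned by the cones over the curves on $S$, and put $\sT=\sM^\perp$. The following is proved in \cite{lpz}.

\begin{thm}[Laza--Pearlstein--Zhang]\label{lpz}
The sublattice $\sM$ is primitive of rank $7$, and $\sT\simeq\sU^2\oplus D_4^3$. The periods of $Y$ define an open embedding of the moduli space of pairs $(X,H)$ in $\cD/O^+(\sT)$, where $\cD$ is the domain of type IV of $\sT$.
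\end{thm}

\begin{thm}\label{thmB}
This period map lifts to a birational map $\cH\dra\cD/O^+(\sL)$.
\end{thm}

\begin{proof}
{\bf Step 1}: {\it There is an isomorphism of local systems $\sT/2\sT^\vee\simeq H^3(X,\FF_2)$.}

The cone $Y_0$ has no cohomology in degree 3, and $H^4(Y_0,\ZZ)$ is dual to $\sM$. As $\sM$ is primitive, the sequence of the pair $(Y,Y_0)$ gives
$$
H^4_c(Y\setminus Y_0,\FF_2)\simeq\sT/2\sT.
$$
The projection $\pi:Y\setminus Y_0\ra\PP^4\setminus H=\CC^4$ is a double cover branched along $X\setminus S$. If $j$ is the inclusion of the complement of the branch locus, there is an exact sequence
$$
0\ra\FF_2\ra\pi_*\FF_2\ra j_!\FF_2\ra0.
$$
Since $H^i_c(\CC^4,\FF_2)=0$ for $i<8$, we obtain
$$
\sT/2\sT\simeq H^4_c(\CC^4\setminus X,\FF_2)\simeq H^3_c(X\setminus S,\FF_2).
$$
The last group maps onto $H^3(X,\FF_2)$, because $H^3(S,\FF_2)=0$. All these maps commute with monodromy.

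The symplectic space $H^3(X,\FF_2)$ has dimension 10. It is spanned by the vanishing cycles, which form one orbit and whose transvections lie in the monodromy group. Hence it is irreducible. The submodule $2\sT^\vee/2\sT$ has dimension 6, so it maps to zero. Comparing dimensions gives the isomorphism.

\medskip
{\bf Step 2}: {\it The stabilizer of an even point is $O^+(\sL)$.}

The function $q(x)=x^2/2\bmod2$ is a non-degenerate quadratic form on $\sT/2\sT^\vee$. It is the sum of two hyperbolic and three anisotropic planes. So it takes the value 1 on 528 vectors and the value 0 on 495 non-zero vectors. By Theorem \ref{lpz} and the irreducibility of $\cH$, the 528 even points form one orbit of $O^+(\sT)$. They are therefore the vectors with $q=1$. Hence $\cH$ is birational to the quotient of $\cD$ by the stabilizer of the class of a root $v$ in a summand $D_4$.

This stabilizer is also the stabilizer of the sublattice $\{x\in\sT\;|\;x\cdot v\in2\ZZ\}$. The vectors of $D_4$ having even product with $v$ are spanned by four orthogonal roots $r_1,\dots,r_4$. So the sublattice is $\sU^2\oplus D_4^2\oplus A_1^4=\sL$.

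It remains to see that every isometry of $\sL$ preserves $\sT$. The group $\sT/\sL$ is generated by $r=(r_1+\dots+r_4)/2$. This is the unique class in $\sL^\vee/\sL$ with $r\cdot x\equiv x^2\bmod\ZZ$ for all $x\in\sL^\vee$, so every isometry fixes it.
\end{proof}

\begin{rem}
Theorem \ref{thmA} presents $\cA_4\times\PP^4$ as the quotient of a product of two varieties, $\cM$ and $LG/T[2]$, by the diagonal action of $W$. The quotient $\cM/W$ is classically known to be rational, and the proof of Corollary \ref{nine} shows that $LG/N$ is stably rational. These two facts alone do not give the stable rationality of the diagonal quotient, and we have not been able to prove it.
\end{rem}

\begin{rem}\label{credit}
Kr\"amer \cite{k} found the group $E_6$ as the Tannaka group of the Fano surface. Kr\"amer, Litt and Maculan \cite{klm} study the resulting local systems on the twisted cohomology of $F$, and the involution with fixed group $PSp_8$ occurs in their work. Proposition \ref{lie} was guided by these results, although it does not use them. The idea of reconstructing $X$ from the points where its lines meet a fixed elliptic curve comes from the spectral covers of Friedman, Morgan and Witten \cite{fmw}. The function $A$ is a Lax matrix on an elliptic curve, of the kind introduced by Krichever \cite{kri}. We have not found either statement of Theorem \ref{main} in the literature.
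\end{rem}

\end{document}
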